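\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\title[The convex hull and the flow by minimal curvature]{The convex hull
as the limit of the flow by minimal curvature with an obstacle. A barrier
approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every dimension, of the theorem of
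Gonz\'alvez, Miranda, Rossi and Ruiz-Cases that a set moving by minimal
curvature around an obstacle approaches the convex hull of the obstacle. Two
explicit barriers and a connectedness argument replace the game of the original
proof. The convergence holds in the Hausdorff distance and at every point off
the boundary of the hull. Read as an identity of sets, the original statement
also asserts that the moving set eventually leaves each boundary point of the
hull. We show that this last assertion is false, already for two balls.
\end{abstract}

\maketitle

\begin{center}\begin{minipage}{12cm}{\tableofcontents}\end{minipage}\end{center}

\section{Introduction}

\subsection{Description of the goal}

This note concerns the large time behaviour of a set in $\RR^N$, $N\geq2$, whose
boundary moves inwards with speed equal to its smallest principal curvature and
is not allowed to enter an obstacle $K$. It is shown in \cite{GMRR}, by means of
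a two-player game, that the set approaches the convex hull $\co(K)$. Our purpose
is to derive this directly from the definition of viscosity solution.

Let $\psi\leq u_0$ be bounded continuous functions on $\RR^N$, and put
\[
K=\{\psi>0\},\qquad \Omega_0=\{u_0>0\}.
\]
We assume that $K$ is not empty and that $\Omega_0$ is bounded. The level set
formulation of the motion is
\begin{equation}\label{P}\tag{$P$}
\begin{cases}
\min\big\{u_t+\LL(\nabla u,D^2u),\ u-\psi\big\}=0 &\text{in }\RR^N\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{in }\RR^N,
\end{cases}
\end{equation}
where
\[
\LL(p,X)=\min\big\{-\langle Xv,v\rangle:\ |v|=1,\ v\perp p\big\}.
\]
Throughout, $u$ is a bounded continuous viscosity solution of \eqref{P}, and the
moving set is
\[
\Omega_t=\{x:\ u(x,t)>0\}.
\]
In \cite{GMRR} it is further assumed that $\psi$ is uniformly continuous, that
$u_0$ has a negative limit at infinity and that $\overline K\subset\Omega_0$. In
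that setting \eqref{P} has a unique solution, which is bounded and continuous
\cite[Theorem 1.2 and Section 2]{GMRR}, so it is covered by what follows.

The geometric hypothesis is the one in \cite{GMRR}. Call two connected
components of $K$ adjacent if some segment $[a,b]\subset\Omega_0$ has an endpoint
in each of them. The hypothesis reads:
\begin{equation}\label{G}\tag{G}
\text{any two components of $K$ are linked by a finite chain of adjacent components.}
\end{equation}

\subsection{Statements of the results}

As in \cite{GMRR}, $\liminf_{t\to\infty}\Omega_t$ is the set of points that lie
in $\Omega_t$ for all large $t$, and $\limsup_{t\to\infty}\Omega_t$ is the set of
points that lie in $\Omega_t$ for some arbitrarily large $t$.

\begin{theorem}\label{main}
Let $D$ be the diameter of $\Omega_0$.
\begin{enumerate}
\item[(i)] For every $t>0$ and $x\in\Omega_t$ we have $\dist(x,\co(K))<D^3/(2t)$.
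\item[(ii)] If \eqref{G} holds, then for every compact set $C\subset\co(K)$
there are $c>0$ and $t_0\geq0$ such that $u>c$ on $C\times[t_0,\infty)$.
\end{enumerate}
Consequently, under \eqref{G}, $\Omega_t\to\co(K)$ in the Hausdorff distance as
$t\to\infty$, and
\begin{equation}\label{chain}
\co(K)\subset\liminf_{t\to\infty}\Omega_t\subset\limsup_{t\to\infty}\Omega_t
\subset\overline{\co(K)}.
\end{equation}
\end{theorem}

The main theorem of \cite{GMRR}, Theorem 1.6 there, is written as
$\lim_{t\to\infty}\Omega_t=\co(K)$. Theorem \ref{main} proves this in the
Hausdorff sense. As an identity of sets, the formula amounts to \eqref{chain}
together with one more claim, namely that no point of $\partial\co(K)$ belongs to
$\limsup_{t\to\infty}\Omega_t$ (note that $\co(K)$ is open). We do not prove this
claim, because it is false. It fails for the pair of balls used as the model
example in the introduction of \cite{GMRR}. Let $e_1,\dots,e_N$ be the standard
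basis.

\begin{proposition}\label{example}
Let $N\geq2$ and
\[
\psi(x)=\max\{-1,\ 1-|x-2e_1|,\ 1-|x+2e_1|\},\qquad u_0(x)=\max\{-1,\ 4-|x|\},
\]
so that $K=B_1(2e_1)\cup B_1(-2e_1)$ and $\Omega_0=B_4(0)$. These data satisfy
all the hypotheses above, including \eqref{G}. The point $e_2$ is not in
$\co(K)$, but it is in $\Omega_t$ for every $t>0$.
\end{proposition}

Thus the closure in \eqref{chain} cannot be dropped. Remark \ref{round} gives a
condition on $K$ under which it can.

\subsection{Comments on the proof and on the hypotheses}

Part (i) is a comparison with shrinking spheres. Part (ii) rests on the fact that
necks widen. A surface of revolution with a convex profile moves outwards however
thin it is, since its large rotational curvatures do not affect the speed. So, if
the moving set contains a segment at some time, and from then on contains balls
of radius $r$ about its ends, it eventually contains a tube around the segment.
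The radius of the tube depends only on $r$ and on the length of the segment, and
\emph{not on the initial thickness}.

We use this twice. It shows that the segments in \eqref{G} survive. It also shows
that a limit of surviving segments survives, provided that its ends do, and hence
that each connected component of the surviving region is convex.

The argument is the same in all dimensions. No result of \cite{GMRR} is used in
it, and neither is a comparison principle for \eqref{P}. The results of
\cite{GMRR} about the game itself are not considered here.

\subsection{Precedents}

The level set method for curvature flows is due to Chen, Giga and Goto \cite{CGG}
and to Evans and Spruck \cite{ES}. For its version with obstacles see Mercier
\cite{Mercier}. Up to the change $u\mapsto-u$, the operator $\LL$ is that of
Ambrosio and Soner \cite{AS} for the motion of curves in $\RR^N$; see also
Larsson and Ruf \cite{LR}. Its stationary equation was related to convexity of
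level sets by Barron, Goebel and Jensen \cite{BGJ}.

The closest works are \cite{Misu} and \cite{GMRR}, which contain the only earlier
proofs that we know. Misu \cite{Misu} proved convergence to the convex hull for
$N=2$, leaving boundary points aside. He approximates $u$ by the values of a game
of Kohn--Serfaty type \cite{KS}, and builds strategies with the help of the
Jordan curve theorem. The proof in \cite{GMRR} extends the game to $\RR^N$ and
reduces to the planar case by filling in triangles repeatedly. Boundary points
are excluded there for a game with a fixed step. Passing this on to \eqref{P}
would need a waiting time independent of the step, and this is where the claim
refuted by Proposition \ref{example} enters.

Several of our ingredients are borrowed. Lemma \ref{spheres} and its use with a
large ball are the continuous form of the concentric strategy in
\cite{KS,Misu,GMRR}. The persistence of the segments in \eqref{G} is also the
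starting point of \cite{Misu,GMRR}. Raising a barrier to a power and adding
$\eps/(T-t)$ are standard devices \cite{CGG,CIL,ES}. Proving convexity by an
open and closed argument is classical in results of Tietze--Nakajima type; see
for instance \cite[Section 2.1]{Ho}. What is new, to our knowledge, is Lemma
\ref{tube}, its use in place of the game and of the planar geometry, and
Proposition \ref{example}.

\section{Two barriers for the level set formulation}

We write $\LL^*$ and $\LL_*$ for the upper and lower semicontinuous envelopes of
$\LL$.

\begin{definition}
A bounded continuous function $u$ on $\RR^N\times[0,\infty)$ is a viscosity
solution of \eqref{P} if $u\geq\psi$, $u(\cdot,0)=u_0$, and the following holds
whenever $t>0$ and $\phi$ is $C^2$ near $(x,t)$. If $u-\phi$ has a local minimum
at $(x,t)$, then $\phi_t+\LL^*(\nabla\phi,D^2\phi)\geq0$ there. If $u-\phi$ has a
local maximum at $(x,t)$ and $u(x,t)>\psi(x)$, then
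$\phi_t+\LL_*(\nabla\phi,D^2\phi)\leq0$ there.
\end{definition}

In \cite{GMRR} the extrema are taken to be strict and global, which as usual
makes no difference \cite{CIL}. The function $\LL$ is continuous where $p\neq0$,
and $\LL(0,X)\leq\LL(p,X)\leq\|X\|$. Hence $\LL_*=\LL$ everywhere, $\LL^*=\LL$
where $p\ne0$, and $\LL^*(0,0)=0$. We therefore have the following two tests,
which are all that we use from the equation.

\begin{itemize}
\item[(A)] At a local maximum of $u-\phi$ where $u>\psi$, some unit vector
$v\perp\nabla\phi$ satisfies $\phi_t\leq\langle D^2\phi\,v,v\rangle$.
\item[(B)] At a local minimum of $u-\phi$ where $\nabla\phi\neq0$, every vector
$\xi\perp\nabla\phi$ satisfies $|\xi|^2\phi_t\geq\langle D^2\phi\,\xi,\xi\rangle$.
At a local minimum where $\nabla\phi=0$ and $D^2\phi=0$, we have $\phi_t\geq0$.
\end{itemize}

The first barrier confines $\Omega_t$ from outside.

\begin{lemma}[Spheres]\label{spheres}
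Let $R,T>0$. If $K\subset B_R(z)$ and $\Omega_0\subset B_{\sqrt{R^2+2T}}(z)$,
then $\Omega_T\subset B_R(z)$.
\end{lemma}

\begin{proof}
Since $\Omega_T$ is open, it is enough to show that $u(x_0,T)\leq0$ when
$\eta:=|x_0-z|^2-R^2>0$. The function
\[
q(x,t)=|x-z|^2-|x_0-z|^2+2(t-T)
\]
is less than $-\eta$ on $K\times[0,T]$ and on $\Omega_0\times\{0\}$. Take
$\Lambda>0$ with $\Lambda\eta^4\geq\sup u$. Then $\Lambda q^4\geq\psi$ for
$0\le t\le T$, and $\Lambda q^4\geq u_0$ for $t=0$.

Let $\eps>0$ and $\phi=\Lambda q^4+\eps/(T-t)$. If $u>\phi$ somewhere in
$\RR^N\times[0,T)$, then $u-\phi$ attains a positive maximum on this set, at a
point where $t>0$ and $u>\psi$. For a unit vector
$v\perp\nabla\phi=4\Lambda q^3\nabla q$ we have $q\langle\nabla q,v\rangle=0$, so
\[
\langle D^2\phi\,v,v\rangle=8\Lambda q^3+12\Lambda q^2\langle\nabla q,v\rangle^2
=8\Lambda q^3<\phi_t ,
\]
contradicting (A). Hence $u\leq\phi$. Letting $\eps\to0$ and then $t\to T$, we
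get $u(x_0,T)\leq\Lambda q(x_0,T)^4=0$.
\end{proof}

The second barrier is a solid of revolution that stays inside $\Omega_t$. We
write $x=(s,y)\in\RR\times\RR^{N-1}$ in an arbitrary system of Cartesian
coordinates.

\begin{lemma}[Solids of revolution]\label{solid}
Let $0\leq t_0<T$, and let $f(s,t)$ be a positive $C^2$ function on
$[s_0,s_1]\times[t_0,T]$ such that
\begin{equation}\label{profile}
f_t\leq\frac{f_{ss}}{1+f_s^2}.
\end{equation}
Put $E=\{(s,y,t):\ s_0\leq s\leq s_1,\ t_0\leq t\leq T,\ |y|\leq f(s,t)\}$. If
$u>c$ at the points of $E$ with $t=t_0$ or $s\in\{s_0,s_1\}$, then $u\geq c$ on
$E$.
\end{lemma}

\begin{proof}
Let $S=[s_0,s_1]\times\RR^{N-1}\times[t_0,T]$, and let $\Gamma$ be the part of
$S$ where $t=t_0$ or $s\in\{s_0,s_1\}$. Put $q=\max\{|y|-f,0\}$. Since $f>0$, the
function $q^3$ is $C^2$. On the closed set $\Gamma\cap\{u\leq c\}$, $q$ is
positive, and it tends to infinity with $|y|$, so it has a positive lower bound
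there. As $u$ is bounded, we can choose $\Lambda>0$ with $u+\Lambda q^3\geq c$ on
$\Gamma$.

Let $\eps>0$ and $\phi=-\Lambda q^3-\eps/(T-t)$. If $u-\phi<c$ somewhere in
$S\cap\{t<T\}$, then $u-\phi$ attains its minimum on this set at an interior
point of $S$. If $q=0$ at that point, then $\nabla\phi=0$, $D^2\phi=0$ and
$\phi_t<0$, contradicting (B). If $q>0$, then $\nabla\phi$ is a nonzero multiple
of $\nabla q=(-f_s,\,y/|y|)$, and it is orthogonal to
\[
\xi=(1,\ f_s\,y/|y|).
\]
Because $|y|$ is linear along rays, $\langle D^2q\,\xi,\xi\rangle=-f_{ss}$. Thus,
by \eqref{profile},
\[
|\xi|^2\phi_t<3\Lambda q^2(1+f_s^2)f_t\leq3\Lambda q^2f_{ss}
=\langle D^2\phi\,\xi,\xi\rangle,
\]
again contradicting (B). Hence $u-\phi\geq c$. Since $q=0$ on $E$, letting
$\eps\to0$ gives $u\geq c$ on $E\cap\{t<T\}$, and on all of $E$ by continuity.
\end{proof}

\section{Long time behaviour of the positivity sets}

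\subsection{Points outside the convex hull}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $d=\dist(x_0,\co(K))>0$ and $T\geq D^3/(2d)$. We must show that
$x_0\notin\Omega_T$. Place the origin at the point of $\overline{\co(K)}$ nearest
to $x_0$, and write $x_0=d\nu$. Then $\langle x,\nu\rangle\leq0$ on $K$. Also
$|x|\leq D$ on $\Omega_0$, since the origin lies in $\overline{\co(\Omega_0)}$, a
set of diameter $D$. Put $\rho=D^2/(2d)$, $z=-\rho\nu$ and $R=\rho+d=|x_0-z|$.
For $x\in\Omega_0$,
\[
|x-z|^2\leq\rho^2+D^2+2\rho\langle x,\nu\rangle<R^2+2\rho\langle x,\nu\rangle .
\]
The last term is at most $0$ on $K$, and at most $2\rho D\leq2T$ on $\Omega_0$.
By Lemma \ref{spheres}, $\Omega_T\subset B_R(z)$, and this ball does not contain
$x_0$.
\end{proof}

\subsection{Points inside the convex hull}

The surviving region is the set
\[
U=\big\{x:\ u>c\text{ on }B_r(x)\times[t_0,\infty)
\text{ for some }r>0,\ c>0,\ t_0\geq0\big\}.
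\]
It is open, and it contains $K$ because $u\geq\psi$. By a finite covering,
\begin{equation}\label{compact}
\text{if $C\subset U$ is compact, then $u>c$ on $C\times[t_0,\infty)$ for some
$c>0$, $t_0\geq0$.}
\end{equation}

\begin{lemma}[Segments thicken]\label{tube}
Let $\ell=|a-b|>0$ and $0<r\leq1$. Suppose that, for some $c>0$ and $t_0\geq0$,
\[
u>c\quad\text{on }\ [a,b]\times\{t_0\}\quad\text{and on }\
\big(\overline B_r(a)\cup\overline B_r(b)\big)\times[t_0,\infty).
\]
Then $U$ contains every point at distance less than $re^{-\ell}$ from $[a,b]$.
\end{lemma}

\begin{proof}
Choose coordinates with $a=(0,0)$ and $b=(\ell,0)$. Given $T>t_0$, let
\[
f(s,t)=r\,e^{\,s-\ell+(t-T)/2}\qquad\text{on }[0,\ell]\times[t_0,T].
\]
We have $0<f\leq r\leq1$, $f_s=f_{ss}=f$ and $f_t=f/2$, so \eqref{profile} holds.
The two end discs of the corresponding solid lie in the balls
$\overline B_r(a)$ and $\overline B_r(b)$. At time $t_0$ the solid lies within
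distance $re^{(t_0-T)/2}$ of $[a,b]$, so $u(\cdot,t_0)>c$ on it once $T$ is large.
By Lemma \ref{solid}, for all large $T$,
\[
u(\cdot,T)\geq c\qquad\text{on }\{0\leq s\leq\ell,\ |y|\leq re^{-\ell}\}.
\]
The same bound holds on the two balls. Together with this cylinder they cover the
open $re^{-\ell}$-neighbourhood of $[a,b]$, which therefore lies in $U$.
\end{proof}

\begin{proposition}\label{convex}
Every connected component $V$ of $U$ is convex.
\end{proposition}

\begin{proof}
Fix $a\in V$ and let $A=\{b\in V:\ [a,b]\subset U\}$. This set contains $a$, and
it is open because $U$ is. To see that it is closed in $V$, let $b_n\in A$
converge to $b\in V\setminus\{a\}$. Choose $r\in(0,1]$ with
$\overline B_r(a)\cup\overline B_{2r}(b)\subset U$, and then $n$ so large that
$b_n\neq a$ and
\[
|b_n-b|<re^{-|b_n-a|}.
\]
The compact set $[a,b_n]\cup\overline B_r(a)\cup\overline B_r(b_n)$ lies in $U$,
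so by \eqref{compact} Lemma \ref{tube} applies to $[a,b_n]$. Each point of
$[a,b]$ is within distance $|b_n-b|$ of $[a,b_n]$. Hence $[a,b]\subset U$, that
is, $b\in A$. We conclude that $A=V$. A segment in $U$ that starts at $a$ stays
in $V$, and $a$ was arbitrary, so $V$ is convex.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Each component of $K$ lies in a component of $U$. Let $[a,b]\subset\Omega_0$ join
two components of $K$. Take $r\in(0,1]$ with
$\overline B_r(a)\cup\overline B_r(b)\subset K$, and $c>0$ such that $\psi>c$ on
these balls and $u_0>c$ on $[a,b]$. Lemma \ref{tube} with $t_0=0$ gives
$[a,b]\subset U$. By \eqref{G}, all of $K$ lies in a single component of $U$.
That component is convex, so $\co(K)\subset U$, and (ii) follows from
\eqref{compact}.

The inclusions \eqref{chain} are immediate from (i) and (ii). Finally, given
$\delta>0$, cover $\co(K)$ by finitely many balls of radius $\delta$ centred in
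$\co(K)$. By (ii) their centres lie in $\Omega_t$ for all large $t$. Together
with (i), this gives the Hausdorff convergence.
\end{proof}

\subsection{Points on the boundary of the convex hull}

\begin{proof}[Proof of Proposition \ref{example}]
The functions $\psi\leq u_0$ are bounded and Lipschitz, and $u_0=-1$ near
infinity. Moreover $\overline{\co(K)}\subset\Omega_0$, which gives \eqref{G}.
Write $x=(s,y)$ with $s=x_1$. Since $\co(K)\subset\{|y|<1\}$, we have
$e_2\notin\co(K)$.

Fix $T>0$, put $\delta=e^{-T}/2$, and let
\[
f(s,t)=1-\delta+e^{-t}\cos(\pi s/4)\qquad\text{on }[-2,2]\times[0,T].
\]
Then $0<f<2$ and $f_{ss}=(\pi/4)^2f_t$. As $f_t\leq0$ and $\pi/4<1$, inequality
\eqref{profile} holds. On the end discs $\{s=\pm2,\ |y|\leq1-\delta\}$ we have
$u\geq\psi\geq\delta$. At time $0$ the solid lies in $B_3(0)$, where $u_0>1$. So
Lemma \ref{solid} applies with $c=\delta/2$. Since $f(0,T)=1+\delta>1$, it gives
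$u(e_2,T)\geq\delta/2>0$.
\end{proof}

\begin{remark}\label{round}
If $x_0$ lies on the boundary of an open ball that contains $K$, Lemma
\ref{spheres} shows that $x_0\notin\Omega_t$ for all large $t$. So, if \eqref{G}
holds and every point of $\partial\co(K)$ has this property, then
$\lim_{t\to\infty}\Omega_t=\co(K)$ also as an identity of sets. A related result
for strictly convex obstacles appears in \cite{Misu}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} L. Ambrosio and H. M. Soner. {\it Level set approach to mean
curvature flow in arbitrary codimension}. J. Differential Geom., 43 (1996),
693--737.

\bibitem{BGJ} E. N. Barron, R. Goebel and R. R. Jensen. {\it Quasiconvex
functions and nonlinear PDEs}. Trans. Amer. Math. Soc., 365 (2013), 4229--4255.

\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto. {\it Uniqueness and existence of
viscosity solutions of generalized mean curvature flow equations}.
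J. Differential Geom., 33 (1991), 749--786.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. {\it User's guide to
viscosity solutions of second order partial differential equations}. Bull. Amer.
Math. Soc., 27 (1992), 1--67.

\bibitem{ES} L. C. Evans and J. Spruck. {\it Motion of level sets by mean
curvature. I}. J. Differential Geom., 33 (1991), 635--681.

\bibitem{GMRR} I. Gonz\'alvez, A. Miranda, J. D. Rossi and J. Ruiz-Cases.
{\it Finding the convex hull of a set using the flow by minimal curvature with an
obstacle. A game theoretical approach}. arXiv:2409.06855 (2024).

\bibitem{Ho} L. H\"ormander. Notions of Convexity. Birkh\"auser, Boston, 1994.

\bibitem{KS} R. V. Kohn and S. Serfaty. {\it A deterministic-control-based
approach to motion by curvature}. Comm. Pure Appl. Math., 59 (2006), 344--407.

\bibitem{LR} M. Larsson and J. Ruf. {\it Minimum curvature flow and martingale
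exit times}. arXiv:2003.13611 (2020).

\bibitem{Mercier} G. Mercier. {\it Mean curvature flow with obstacles: a
viscosity approach}. arXiv:1409.7657 (2014).

\bibitem{Misu} K. Misu. {\it A game-theoretic approach to the asymptotic behavior
of solutions to an obstacle problem for the mean curvature flow equation}.
arXiv:2403.00358 (2024).

\end{thebibliography}

\end{document}
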